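# A short proof that the ordinary zeros of a nondegenerate ℤ/2 harmonic 1-form are generically Morse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiahuang Chen proved that, for a dense open set of nearby metrics, a nondegenerate ℤ/2 harmonic 1-form deforms to one whose ordinary zeros are Morse, and hence finite in number. We give a short proof. For density, we add a compactly supported exact form and write down a metric for which the sum is harmonic. For openness, Baire's theorem replaces the uniform estimates at the singular locus.

## 1. The theorem

Let $M$ be a closed connected oriented manifold of dimension $n\ge2$. Metrics and submanifolds are smooth, and their spaces carry the $C^\infty$ topology.

Let $\Sigma\subset M$ be a closed co-oriented submanifold of codimension two. Put $X=M\setminus\Sigma$, and let $r$ be the distance to $\Sigma$ for a metric $g$. Let $E\to X$ be a flat Euclidean line bundle with holonomy $-1$ around every meridian of $\Sigma$. A form $v\in\Omega^1(X;E)$ is called:

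- *harmonic* if $dv=0$ and $d{*}v=0$;
- *ℤ/2 harmonic with singular locus $\Sigma$* if it is harmonic and bounded;
- *nondegenerate* if, in addition, $v\not\equiv0$ and $|v|\ge c\,r^{1/2}$ near $\Sigma$ for some $c>0$.

In terms of Donaldson's expansion [D], the last two definitions say that the coefficient $A$ vanishes and that the coefficient $B$ is nowhere zero.

The zeros of $v$ in $X$ are its *ordinary zeros*. We call $v$ *Morse* if it is transverse to the zero section, that is, if $\det\nabla v\ne0$ at every ordinary zero.

Fix a nondegenerate form $v_0$ for a metric $g_0$, with singular locus $\Sigma_0$ and class $h\in H^1(M\setminus\Sigma_0;E)$. Fix a tubular neighbourhood $N$ of $\Sigma_0$. Every nearby $\Sigma$ is the graph of a small normal section, so $M\setminus\Sigma$ deformation retracts onto $M\setminus N$. This transports $E$ and $h$ to $M\setminus\Sigma$.

Chen's theorem concerns the family of forms given by the following result.

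**Donaldson's deformation theorem** [D, Theorem 1 and its proof]. *There are open neighbourhoods $\mathcal U$ of $g_0$ and $\mathcal V$ of $\Sigma_0$ with the following property. For every $g\in\mathcal U$, exactly one $\Sigma_g\in\mathcal V$ is the singular locus of a ℤ/2 harmonic 1-form $v_g$ for $g$ in the class $h$. The map $g\mapsto\Sigma_g$ is continuous, and each $v_g$ is nondegenerate.*

The last sentence comes from the smooth dependence of $\Sigma_g$ and $B$ in Donaldson's implicit function argument. Chen uses the same input [C, Theorem 3.16]. It says nothing about the transversality or discreteness of ordinary zeros. When $\Sigma_0=\varnothing$, it is the Hodge theorem.

**Theorem 1** (Chen [C, Theorems 1.4 and 3.26]). *There is a dense open set $\mathcal U'\subset\mathcal U$ such that, for every $g\in\mathcal U'$, the nondegenerate form $v_g$, with its uniquely determined singular locus $\Sigma_g$, is Morse. In particular, its ordinary zero set is finite.*

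As in [C, Theorem 3.26], uniqueness refers to the fixed class $h$. Finiteness follows because Morse zeros are isolated and nondegeneracy keeps them away from $\Sigma_g$.

## 2. Earlier work and what is new

For untwisted harmonic 1-forms, generic transversality is due to Lalonde, McDuff and Polterovich [LMP, Lemma 5.1] and to Honda [H]. Both use the Sard–Smale theorem on a space of metrics.

The only earlier proof of Theorem 1 that I know is Chen's [C, §§2–3]. It has four stages:

1. Construct a Green's function on the branched double cover, with its conical metric.
2. Apply Honda's argument. This gives a Morse form, which may be unbounded at $\Sigma$.
3. Graft that form onto the original one, using tame estimates in Hölder spaces adapted to $\Sigma$ to glue the forms, their Hodge duals and the metrics.
4. Use the tame estimates again to prove openness.

Since then, Chen, He and Yan [CHY] have developed a general surgery theory for these forms. Sun [S] has reproved Donaldson's theorem for $n\ge3$ with the Banach implicit function theorem, and his proof simplifies the input that we share with Chen.

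Our proof needs none of the four stages. We choose the perturbed form first, leaving it unchanged near $\Sigma$, and then find the metric by linear algebra. This gives the following strengthening of Chen's density statement [C, Theorem 3.25].

**Theorem 2.** *Let $v\in\Omega^1(X;E)$ be harmonic for $g$. Suppose that $\{r\le2\varepsilon\}$ is a geodesic tubular neighbourhood of $\Sigma$ containing no ordinary zero of $v$, and put $S=\{\varepsilon<r<2\varepsilon\}$. If $\Sigma=\varnothing$, let $S$ instead be a small ball whose closure contains no zero of $v$.*

*Then there are sections $u_1,\dots,u_\ell\in C_c^\infty(X;E)$ and a smooth family of metrics $g^t$ on $M$, defined for small $t\in\mathbb R^\ell$, such that:*

1. *$g^0=g$, and each $g^t$ equals $g$ outside $S$ and has the same volume form as $g$;*
2. *$v^t=v+\sum t_i\,du_i$ is harmonic for $g^t$;*
3. *$v^t$ is Morse for almost every small $t$.*

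Thus the metric changes only in a thin shell, and no asymptotic condition on $v$ is needed. The proof of Theorem 2 does not use Donaldson's theorem.

The second new point is the use of Baire's theorem in §4. Chen uses estimates at $\Sigma$ to show that the whole set of Morse metrics is open. Theorem 1 asserts only that this set contains a dense open set, and for that the estimates are unnecessary.

**Tools.** We use the Dirichlet problem on a compact smooth domain, interior elliptic regularity, the finite-dimensional Sard theorem and Baire's theorem. We also use unique continuation [A]: a harmonic function on a connected Riemannian manifold that vanishes on a nonempty open set is zero. This is a local property, so it also holds for harmonic sections of $E$.

**Credit for the ingredients.** Step 1 below is the Lax–Malgrange duality argument; compare Greene and Wu [GW]. Varying the metric only where the form is nonzero appears in [LMP]. Recovering a metric from a 1-form and its intended Hodge dual is Calabi's idea [Ca], also used in [C] and [CHY]. Steps 2 and 3 are an exact version of a first-order construction of He and Salm [HS, §3], and the rotation argument of Step 2 appears in [CHY, §2]. Formula (3) is a variant of the BFGS update from numerical optimization.

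## 3. Proof of Theorem 2

Assume first that $\Sigma\ne\varnothing$. Write $\Delta=d^*d$ on sections of $E$, and put
$$D=\{r>\varepsilon\},\qquad K=D\setminus S=\{r\ge2\varepsilon\}.$$
The domain $D$ has smooth nonempty boundary. It is connected, since it is diffeomorphic to $X$ and $\Sigma$ has codimension two.

### Step 1. Choose the variations

Let $G:C^\infty(\overline D;E)\to C^\infty(\overline D;E)$ be the continuous solution operator of the Dirichlet problem:
$$\Delta G\rho=\rho,\qquad G\rho|_{\partial D}=0.$$

*Claim. For each $p\in K$, the covectors $d(G\rho)(p)$ with $\rho\in C_c^\infty(S;E)$ span $T_p^*M\otimes E_p$.*

Suppose that some $\xi\ne0$ is orthogonal to all of them. Define a distribution $w$ on $D$ by
$$w(\rho)=\langle\xi,d(G\rho)(p)\rangle,\qquad \rho\in C_c^\infty(D;E).$$
By assumption $w=0$ on $S$. For a test section $\varphi$ we have $G\Delta\varphi=\varphi$, so
$$(\Delta w)(\varphi)=\langle\xi,d\varphi(p)\rangle.\tag{1}$$
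Hence $w$ is smooth and harmonic on the connected set $D\setminus\{p\}$. By unique continuation it vanishes there.

So $w$ is supported at $p$, and it is nonzero by (1). It is therefore a finite combination of derivatives of $\delta_p$, of some order $m\ge0$. Applying $\Delta$ multiplies its leading symbol by a nonzero quadratic form, so $\Delta w$ has order exactly $m+2$. But (1) has order one. This contradiction proves the claim.

Choose $\chi\in C_c^\infty(D)$ equal to $1$ near $K$. Spanning is an open condition and $K$ is compact. The claim therefore gives finitely many sections
$$u_i=\chi\,G\rho_i,\qquad \rho_i\in C_c^\infty(S;E),\qquad 1\le i\le\ell,$$
whose differentials span $T_p^*M\otimes E_p$ at every $p\in K$. Each $\Delta u_i$ vanishes near $K$ and near $\partial D$, so it has compact support in $S$.

### Step 2. Write the errors as divergences

Let $R_\theta$ rotate the normal discs of $\Sigma$ through the angle $\theta$, and let $T$ be the generating vector field. This flow preserves $S$. Lift it to $E$ by parallel transport along its orbits. The holonomy assumption says that $R_{2\pi}^*=-1$ on $E$-valued forms.

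For a closed $E$-valued form $\sigma$, Cartan's formula gives
$$-2\sigma=R_{2\pi}^*\sigma-\sigma=d\int_0^{2\pi}\iota_TR_\theta^*\sigma\,d\theta.\tag{2}$$
If $\sigma$ has compact support in $S$, so does the integral. Applying this to $\sigma=d{*}du_i$, we obtain $\beta_i\in\Omega_c^1(S;E)$ with
$$d{*}du_i=d{*}\beta_i.$$

### Step 3. Write down the metric

Put
$$a=v^t=v+\sum t_i\,du_i,\qquad b=a-\sum t_i\beta_i.$$
Then $da=0$ and $d{*}b=0$. Moreover, $a=b$ outside a fixed compact subset of $S$. Since $v$ has no zero on $\overline S$, we have $\langle a,b\rangle>0$ on $\overline S$ for small $t$.

On $S$, set $\mu=\langle a,b\rangle/|a|^2$ and define a symmetric endomorphism of $T^*M$ by
$$Q=\mu^{-1/(n-1)}\Big(I-\frac{a\otimes a}{|a|^2}\Big)+\frac{b\otimes b}{\langle a,b\rangle}.\tag{3}$$
It is unchanged under $(a,b)\mapsto(-a,-b)$, so it does not depend on a local trivialization of $E$. We have $Qa=b$, and $Q=I$ wherever $a=b$. Thus $Q$ extends by $I$ to all of $M$, smoothly in the point and in $t$.

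In an orthonormal basis beginning with $a/|a|$, write $b=|a|(\mu,y)$. Then
$$Q=\begin{pmatrix}\mu&y^{\mathsf T}\\[2pt] y&\mu^{-1/(n-1)}I_{n-1}+\mu^{-1}yy^{\mathsf T}\end{pmatrix}.$$
The Schur complement of the entry $\mu>0$ is $\mu^{-1/(n-1)}I_{n-1}$. Hence $Q$ is positive definite and $\det Q=1$.

Define $g^t$ by $\langle\eta,\eta'\rangle_{g^t}=\langle\eta,Q\eta'\rangle_g$ on covectors. This family satisfies assertion 1. For every covector $\eta$,
$$\eta\wedge *_{g^t}a=\langle\eta,Qa\rangle_g\,\mathrm{vol}_g=\eta\wedge *_gb.$$
So $*_{g^t}a=*_gb$, which is closed. This proves assertion 2.

### Step 4. Apply Sard's theorem

For small $t$, the form $v^t$ has no zero on $\overline S$. It also has none on $\{0<r\le\varepsilon\}$, where it equals $v$. All its zeros therefore lie in the interior of $K$.

There the $du_i$ span every fibre, so the map $(t,x)\mapsto v^t(x)$ is transverse to the zero section. By the finite-dimensional parametric transversality theorem, $v^t$ is Morse for almost every small $t$. This proves assertion 3.

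### The case $\Sigma=\varnothing$

Take $D=M$, $K=M\setminus S$ and $\chi=1$, and let $G$ be the Green operator of $\Delta$ on $M$. Use only the sources $\rho=d^*\beta$ with $\beta\in\Omega_c^1(S;E)$. Then $\Delta G\rho=d^*\beta$, so Step 2 is automatic.

In Step 1, equation (1) still holds because $G\Delta\varphi-\varphi$ is parallel. The assumption on $\xi$ now gives $dw=0$ on $S$. Unique continuation, applied locally to $w$ minus a constant, gives $dw=0$ on $M\setminus\{p\}$. Near $p$, then, $w$ is a constant plus a distribution supported at $p$, which gives the same contradiction. Steps 3 and 4 are unchanged. ∎

## 4. Proof of Theorem 1

We begin with an integration by parts. If $u$ is a section of $E$ with $du$ bounded, and $\omega\in\Omega^{n-1}(X;E)$ is closed and bounded, then
$$\int_X du\wedge\omega=0.\tag{4}$$
Indeed, integrating $du$ around a meridian gives $2|u|=O(r)$. The boundary term on $\{r=\delta\}$ in Stokes' theorem therefore tends to zero with $\delta$.

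In particular, a bounded exact harmonic form vanishes, so $v_g$ is determined by $g$.

**Lemma 3.** *The functions $|v_g(x)|$ and $|\det\nabla v_g(x)|$, computed with $g$, are continuous on $\{(g,x):g\in\mathcal U,\ x\notin\Sigma_g\}$.*

*Proof.* Let $g_k\to g$ in $\mathcal U$. Since $\Sigma_{g_k}\to\Sigma_g$, there are diffeomorphisms $\phi_k\to\mathrm{id}$, supported in $N$, with $\phi_k(\Sigma_g)=\Sigma_{g_k}$. For example, use cut-off translations in the fibres of $N$.

Put $v=v_g$ and $v_k=\phi_k^*v_{g_k}$. Let $*_k$ and $\|\cdot\|_k$ be the Hodge star and $L^2$ norm of the metric $\phi_k^*g_k$, which tends to $g$. It suffices to show that $v_k\to v$ in $C^1$ on compact subsets of $X=M\setminus\Sigma_g$.

The forms $v_k$ and $v$ are bounded and cohomologous, so $v_k-v=df_k$ with $df_k$ bounded. Apply (4) to $u=f_k$ and $\omega=*_kv_k-*v$. This gives
$$\|df_k\|_k^2=\int_X df_k\wedge(*-*_k)v\le o(1)\,\|df_k\|_k.$$
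Hence $v_k\to v$ in $L^2$. Interior elliptic estimates bound the harmonic forms $v_k$ in $C^2$ on compact subsets of $X$, uniformly in $k$. The Arzelà–Ascoli theorem then gives local $C^1$ convergence. ∎

Let $\mathcal G=\{g\in\mathcal U: v_g\text{ is Morse}\}$.

**The set $\mathcal G$ is dense.** Let $g\in\mathcal U$. Since $v_g$ is nondegenerate, Theorem 2 applies to it. For small $t$ we have $g^t\in\mathcal U$. The form $v^t$ is bounded, harmonic for $g^t$ and in the class $h$, and its singular locus is $\Sigma_g\in\mathcal V$. By uniqueness, $\Sigma_{g^t}=\Sigma_g$ and $v_{g^t}=v^t$. So $g^t\in\mathcal G$ for almost every small $t$.

**On a dense open set, the zeros stay locally uniformly away from the singular locus.** Write $r_g=\operatorname{dist}_g(\cdot,\Sigma_g)$, which is continuous jointly in $g$ and the point. (Set $r_g=\infty$ if the singular locus is empty.) For integers $m\ge1$, put
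$$F_m=\Big\{g\in\mathcal U:\ |v_g|\ge\tfrac1m\,r_g^{1/2}\ \text{ wherever }\ 0<r_g<\tfrac1m\Big\}.$$
By Lemma 3, each $F_m$ is closed in $\mathcal U$. These sets cover $\mathcal U$, because every $v_g$ is nondegenerate. Since $\mathcal U$ is open in a Fréchet space, Baire's theorem shows that the open set
$$\mathcal O=\bigcup_m\operatorname{int}F_m$$
is dense in $\mathcal U$.

**The set $\mathcal U'=\mathcal G\cap\mathcal O$ is dense and open.** It is dense because $\mathcal G$ is dense and $\mathcal O$ is open and dense.

Let $g\in\mathcal G\cap\operatorname{int}F_m$. Suppose that $g_k\to g$ and that each $v_{g_k}$ has an ordinary zero $x_k$ with $\det\nabla v_{g_k}(x_k)=0$. For large $k$ we have $g_k\in F_m$, so $r_{g_k}(x_k)\ge1/m$. A subsequence of the $x_k$ therefore converges to a point $x\notin\Sigma_g$.

By Lemma 3, $v_g(x)=0$ and $\det\nabla v_g(x)=0$, contradicting $g\in\mathcal G$. So a neighbourhood of $g$ lies in $\mathcal U'$. This proves Theorem 1. ∎

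## 5. A remark on scope

Chen also gives applications to leaf spaces and to pruning [C, Theorems 1.5 and 1.6]. These are separate statements, and we do not reprove them.

The pruning statement, as worded in the August 2025 version, needs a correction. It asserts that, on a rational homology 3-sphere, some two-component *sublink* of a nondegenerate singular locus is again such a locus. The following example, which is not used above, shows that this can fail.

Let $M$ be the unit tangent bundle of a hyperbolic orbifold $S^2(3,3,3,3)$ with cone points $z_1,\dots,z_4\in\mathbb C$. The base has genus zero and the Euler number is nonzero, so $M$ is a rational homology sphere. The differential $q=dz^2/\prod(z-z_i)$ has a simple zero in each orbifold chart $z-z_i=\zeta^3$, and no other zeros or poles. As in [HP, §4.3], $\operatorname{Re}\sqrt q$ pulls back to a nondegenerate ℤ/2 harmonic form whose singular locus is the four exceptional fibres.

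Let $Y$ be the complement of any two of these fibres, and let $E\to Y$ have holonomy $-1$ on both meridians.

- If $E$ has holonomy $-1$ on a regular fibre, then (2), applied to the circle action, gives $H^1(Y;E)=0$.
- Otherwise $E$ descends to the base annulus, since the remaining cone points have odd order. It is nontrivial there, so its cohomology vanishes. The Gysin sequence again gives $H^1(Y;E)=0$.

By (4), every ℤ/2 harmonic form with this singular locus is zero, for every metric. For two-component singular loci that need not be sublinks, see Chen and He [CH].
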